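\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Berry-Tabor Formula without Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Berry-Tabor formula is derived from Bogomolny's transfer operator for twist maps that need not be close to integrable. One KAM torus suffices. For winding numbers near that of the torus, the contribution to the trace of the $n$th power of the operator is a single integral over orbits of least action. The error is proved to be smaller than the Berry-Tabor amplitude by a factor $\hbar$, uniformly for $n\le\hbar^{-2}$, and for $n$ up to any power of $1/\hbar$ if the operator is unitary. For an integrable system with a small perturbation independent of $\hbar$, this covers all but a small fraction of the winding numbers at every such $n$. A quantum phase that becomes important at the Heisenberg time is found in closed form for the kicked rotor.
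\end{abstract}

\maketitle

\section{Introduction}

Trace formulas relate a quantum spectrum to classical periodic orbits. Gutzwiller's formula \cite{Gutz} requires the orbits to be isolated, and that of Berry and Tabor \cite{BT} requires them to fill tori. A typical system meets neither requirement. Its rational tori are broken, while long periodic orbits crowd against the irrational tori that survive.

Ozorio de Almeida \cite{OdA} treated a broken torus by multiplying its Berry-Tabor term by the average of $\exp(i\epsilon\hat W/\hbar)$, where $\epsilon\hat W$ is the first order change of the action. Zaitsev, Narevich, and Prange \cite{ZNP} obtained all three formulas from the traces of $T^n$, where $T$ is Bogomolny's transfer operator \cite{Bog}. Uniform approximations built on the actual orbits \cite{UGT,Sieber,Schom} avoid the expansion in $\epsilon$, and Main and Wunner \cite{MW} found numerically that a Berry-Tabor sum remains useful well inside the mixed regime.

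These derivations do not control the error as the orbit length $n$ grows. The rigorous trace formulas for integrable or nearly degenerate orbits \cite{SZ,Cass,MM,Popov94} also keep the length fixed as $\hbar\to0$. For uniformly hyperbolic systems, times of order $\ln(1/\hbar)$ have been reached \cite{Faure,Moy}, and longer times for a specially constructed quantization \cite{FT}. We know of no corresponding result for a mixed phase space. Individual levels, however, are resolved only at the Heisenberg time, $n\sim1/\hbar$.

The purpose of this paper is to prove a Berry-Tabor formula for nonintegrable systems that holds up to and beyond that time. Let $\tau_{nm}$ be the part of the trace of $T^n$ that winds $m$ times around the surface of section. Suppose that $2\pi m/n$ is close to the rotation angle of one smooth Diophantine torus. We show that
\begin{equation}
\tau_{nm}=\frac{e^{in\hbar b}}{\sqrt{2\pi i\hbar}}\int_0^{2\pi}d\theta\,
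\Big[\,|\partial_{12}S_n|^{1/2}e^{iS_n/\hbar}\Big](\theta+2\pi m,\theta)
+O\big(\sqrt{\hbar/n}\big).
\label{main}
\end{equation}
Here $S_n$ is the least action in $n$ steps, and $b$ is a smooth function of $2\pi m/n$ and $\hbar$. The map need not be near an integrable one, and it may have large chaotic regions. The precise statement is Theorem 1 of Sec.~\ref{secBT}. For a perturbation of strength $\epsilon$, Theorem 2 covers every resonance up to $n\sim\epsilon^{-1/2}$, provided $n$ is well below the Heisenberg time. Theorem 3 covers most resonances at fixed $\epsilon$, through the Heisenberg time and beyond.

Two ingredients are known. Approximate eigenfunctions on KAM tori go back to Lazutkin and Colin de Verdi\`ere \cite{Laz,CdV}; they have been constructed for surface of section operators \cite{PNZ,PT} and applied to ballistic transport \cite{AK}. The near degeneracy of the periodic orbits close to such a torus underlies the partial proofs of Greene's criterion \cite{Greene}. What has to be added is a propagation estimate uniform in $n$ and $\hbar$, and a proof that the rest of phase space contributes nothing to $\tau_{nm}$. The latter needs no approximation to the waves in the chaotic regions. We show only that they stay on their own side of the torus, where they wind either too fast or too slowly.

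\section{The transfer operator $T$}
\label{secT}

We consider two freedoms at fixed energy, with an angle $\theta$ as coordinate on the surface of section. The angle is allowed to run over the real line. The action $S(\theta,\theta')$ generates the map $f:(\theta',p')\mapsto(\theta,p)$ through $p=\partial_1S$, $p'=-\partial_2S$. We assume that $S$ is smooth, that all its derivatives of order two or more are bounded, and that
\begin{equation}
S(\theta+2\pi,\theta'+2\pi)=S(\theta,\theta'),\qquad \partial_{12}S\le-c_0<0 .
\label{twist}
\end{equation}
The other sign of the twist follows by complex conjugation. Omitting a constant Maslov phase, we take
\begin{equation}
T(\theta,\theta')=\left(\frac{|\partial_{12}S|}{2\pi i\hbar}\right)^{1/2}(1+\hbar\rho)\,e^{iS(\theta,\theta')/\hbar}.
\label{T}
\end{equation}
Bogomolny's operator has $\rho=0$. We allow a correction $\rho(\theta,\theta',\hbar)$, periodic like $S$ and bounded with all its derivatives. We suppose that, in the operator norm of $L^2(\mathbb R)$,
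\begin{equation}
T^*T=1+O(\hbar^\ell),\qquad TT^*=1+O(\hbar^\ell)
\label{unit}
\end{equation}
for an integer $\ell\ge2$. If $T$ is unitary, as for the kicked rotor, $\ell$ is arbitrary.

For $\rho=0$, Eq.~(\ref{unit}) always holds with $\ell=2$. In the integral over $y$ that gives $T^*T(\theta,\theta')$, use the variable $p=[S(y,\theta')-S(y,\theta)]/(\theta-\theta')$. The kernel becomes $(2\pi\hbar)^{-1}\int dp\,Q\,e^{ip(\theta-\theta')/\hbar}$. Here $Q$ is the geometric mean of $|\partial_{12}S(y,\cdot)|$ at $\theta$ and $\theta'$, divided by its average between these points. It is symmetric in $\theta,\theta'$ and equals one on the diagonal. Hence $Q-1$ is $(\theta-\theta')^2$ times a function bounded with all derivatives. Two integrations by parts in $p$ and the Calder\'on-Vaillancourt theorem give the claim, and $TT^*$ is treated in the same way. For that theorem, and for the stationary phase and symbol expansions used below, see Chaps.~3 and 4 of Ref.~\cite{Zw}.

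From now on $n\le\hbar^{-\ell}$, so that $\|T\|^n$ is bounded. The letters $c,C$ denote positive constants independent of $n$, $m$, and $\hbar$. We call an error \emph{negligible} if it can be made $O(\hbar^K)$ for any $K$ by carrying our expansions far enough. A sum of $n$ uniformly negligible terms is negligible.

We shall need the effect of $T$ on a WKB function $ae^{i\varphi/\hbar}$, with $a$ and $\varphi'$ smooth and periodic. Suppose that $f$ takes the curve $p'=\varphi'(\theta')$ to a graph, on which $\theta'=\kappa(\theta)$ with $c\le\kappa'\le C$. By Eq.~(\ref{twist}), the $\theta'$ derivative of $S(\theta,\theta')+\varphi(\theta')$ has modulus at least $c_0|\theta-\kappa^{-1}(\theta')|$. The only stationary point is therefore $\kappa(\theta)$, and the second derivative there is $|\partial_{12}S|/\kappa'$. Stationary phase gives
\begin{equation}
T(ae^{i\varphi/\hbar})=e^{i{\cal L}\varphi/\hbar}\Big[\sum_{k<K}\hbar^kM_ka+O(\hbar^K)\Big],
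\label{step}
\end{equation}
\begin{equation}
{\cal L}\varphi(\theta)=S(\theta,\kappa(\theta))+\varphi(\kappa(\theta)),\qquad M_0a=\sqrt{\kappa'}\;a\circ\kappa .
\label{LM}
\end{equation}
Each $M_k$ is a differential operator followed by composition with $\kappa$. Its coefficients depend smoothly on finitely many derivatives of $\varphi'$. The remainder is periodic, and it is uniform when $a$ and $\varphi'$ are bounded with all derivatives. We write $M=\sum\hbar^kM_k$.

\section{The trace formula at fixed winding number}
\label{secW}

The oscillating part of the level staircase is formally $\pi^{-1}\,{\rm Im}\sum_n n^{-1}\,{\rm Tr}\,T^n$ \cite{Bog,ZNP}. To define the traces we use $\hat\chi=\chi(-i\hbar\partial_\theta)$, where $\chi$ is real, smooth, of compact support, and equal to one around the momenta of interest. On functions with $\psi(\theta+2\pi)=e^{i\zeta}\psi(\theta)$,
\begin{equation}
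\tau_n(\zeta)\equiv{\rm Tr}\,\hat\chi T^n\hat\chi=\sum_me^{-im\zeta}\tau_{nm},\qquad
\tau_{nm}=\int_0^{2\pi}d\theta\,\langle\theta+2\pi m|\hat\chi T^n\hat\chi|\theta\rangle .
\label{tau}
\end{equation}
This decomposition by winding number is exact \cite{DMSS}. The ordinary trace has $\zeta=0$, and $\tau_{nm}$ is its $m$th harmonic in an Aharonov-Bohm flux. For an integrable system, $\tau_{nm}$ gives the Berry-Tabor term of the torus whose rotation angle is
\[
\Delta=2\pi m/n .
\]
The state $\hat\chi|\theta\rangle$ has norm $O(\hbar^{-1/2})$. A change of $T^n$ that is negligible in norm thus has a negligible effect on $\tau_{nm}$.

Take a family of phases with $\varphi_0(\theta+2\pi,I)=\varphi_0(\theta,I)+2\pi I$ and $a_0^2\equiv\partial_\theta\partial_I\varphi_0>0$. Suppose that $\varphi_j={\cal L}^j\varphi_0$ exists for $j\le n$. Let $\kappa_j$ and $M^{(j)}$ belong to $\varphi_j$. We shall approximate the powers of $T$ by kernels
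\begin{equation}
G_j(\theta,\theta')=\frac1{2\pi\hbar}\int dI\,A_j(\theta,I)\,w(\theta',I)\,e^{i\Phi_j/\hbar},\qquad
\Phi_j=\varphi_j(\theta,I)-\varphi_0(\theta',I).
\label{G}
\end{equation}
Three facts will be used repeatedly.

First, errors in the separate waves control the error in the operator. Let $v_I(\theta+2\pi)=e^{2\pi iI/\hbar}v_I(\theta)$, with $I$ in a bounded interval. Then
\begin{equation}
\Big\|\int dI\,z(I)\,v_I\Big\|_{L^2(\mathbb R)}\le C\sup|v|\;\|z\|_{L^2}.
\label{Bloch}
\end{equation}
On an $I$ interval of length $\hbar$, Parseval's identity gives this bound with an extra factor $\hbar^{1/2}$. The Cauchy-Schwarz inequality then sums the $O(1/\hbar)$ intervals. Applying Eq.~(\ref{Bloch}) in both $\theta$ and $\theta'$, we see that an error $O(\hbar^K)$ in $A_j$ changes $G_j$ by $O(\hbar^{K-1})$ in norm.

Second, the $I$ integral reproduces the Van Vleck form. Put $\bar\kappa=\kappa_0\circ\cdots\circ\kappa_{n-1}$. Stationarity in Eq.~(\ref{LM}) gives $\partial_I\varphi_n(\theta,I)=(\partial_I\varphi_0)(\bar\kappa,I)$. Hence $\partial_I\Phi_n=0$ exactly when $\bar\kappa(\theta,I)=\theta'$. There is then an $n$ step orbit from $\theta'$ to $\theta$, and $\Phi_n$ is its action $S_n$. At such a point $\partial_\theta\partial_I\Phi_n=a_0^2\,\partial_\theta\bar\kappa$ and $\partial_{\theta'}\partial_I\Phi_n=-a_0^2$, with $a_0$ taken at $\theta'$. If the point is nondegenerate, it follows that
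\begin{equation}
|\partial_{12}S_n|=a_0^4\,\partial_\theta\bar\kappa\,/\,|\partial_I^2\Phi_n| .
\label{VV}
\end{equation}
Suppose that to leading order $w=a_0$ and $A_n=M_0^{(n-1)}\cdots M_0^{(0)}a_0$. By Eq.~(\ref{VV}), the leading contribution of a maximum of $\Phi_n$ to $G_n$ is $(|\partial_{12}S_n|/2\pi i\hbar)^{1/2}e^{iS_n/\hbar}$.

Third, we shall compare $f$ with an integrable map $f_0(x,I)=(x+\alpha'(I),I)$ by means of
\begin{equation}
f_0^{-j}f^j=H_{j-1}\circ\cdots\circ H_0,\qquad H_l=f_0^{-l}(f_0^{-1}f)f_0^{\,l}.
\label{comp}
\end{equation}
If each $H_l$ is within $\eta$ of the identity in $C^k$, and $n\eta$ is bounded, the chain rule and Gronwall's inequality put the product within $O(n\eta)$ of the identity in $C^k$. Writing $\varphi_j=\varphi_0-j\alpha(I)+R_j$, we also have
\begin{equation}
R_{j+1}(\theta)=R_j(\kappa_j)+\big[S(\theta,\kappa_j)+\varphi_0(\kappa_j)-\varphi_0(\theta)+\alpha\big],\qquad R_0=0 .
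\label{R}
\end{equation}

\section{Waves near an invariant torus}
\label{secN}

Suppose that $f$ has a smooth invariant curve $p=U'(\theta)$, with $U'$ periodic, and that $\chi=1$ near its momenta. Suppose that the motion $\theta=g(\theta')$ on it is a rotation in a suitable angle $x$. That is, $g(u(x))=u(x+\omega)$, where $u(x)-x$ is smooth and periodic and $u'>0$. We put $X=u^{-1}$. The curve will be called a \emph{KAM torus} if, for some $\gamma,\sigma>0$,
\begin{equation}
|e^{ik\omega}-1|\ge\gamma k^{-\sigma},\qquad k=1,2,\ldots .
\label{dio}
\end{equation}
Fourier series then solve
\begin{equation}
y(x)-y(x-\omega)=F(x)-\langle F\rangle
\label{coh}
\end{equation}
with $y$ smooth and periodic, for every smooth periodic $F$ of mean $\langle F\rangle$.

Conjugating $T$ and $\hat\chi$ by $e^{iU/\hbar}$ replaces $S$ by $S-U(\theta)+U(\theta')$. This preserves our assumptions on $T$ and multiplies both sides of Eq.~(\ref{main}) by the same phase. We may therefore take the torus to be $p=0$. Both first derivatives of $S$ then vanish on $\theta=g(\theta')$.

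Fix $0<s\le1$ and assume $|\Delta-\omega|\le n^{-s}$. We work at distances from the torus of order $\delta=n^{-\min\{s/2,\,1/(4\ell)\}}$, for which
\begin{equation}
\delta\ge\hbar^{1/4},\qquad n\delta^2\ge1,\qquad|\Delta-\omega|\le\delta^2 .
\label{delta}
\end{equation}
We take $n\ge n_0$, with $n_0$ a large constant. A function is called \emph{flat} if it and all its $\theta$ and $I$ derivatives are $O(n^{-K})$ for every $K$ when $|I|\le C\delta$. A smooth function vanishing to infinite order at $I=0$ is flat, and so is a flat function multiplied by a power of $n$. Flat terms need not be negligible, because $n$ may stay fixed as $\hbar\to0$.

We first solve ${\cal L}\varphi_0=\varphi_0-\alpha$ in powers of $I$, with $\varphi_0=\sum_{k\ge1}I^k\phi_k$ and $\alpha=\sum_{k\ge0}I^k\alpha_k$. At order zero, $-\alpha_0$ is the constant value of $S$ on the torus. At order $k$,
\[
\phi_k-\phi_k\circ g^{-1}=F_k+\alpha_k ,
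\]
where $F_k$ is periodic and is built from derivatives of the earlier $\phi$'s. Since $F_1=0$, we take $\phi_1=X$ and $\alpha_1=\omega$. For $k\ge2$ the equation is of type (\ref{coh}), with $\alpha_k=-\langle F_k\rangle$. In particular, $F_2=-X'^2/(2\partial_{22}S)$ at $\theta'=g^{-1}(\theta)$, and $\partial_{22}S=|\partial_{12}S|\,g'$ on the torus. Thus
\begin{equation}
\alpha''(0)=\frac1{2\pi}\int_0^{2\pi}\frac{dx}{|\partial_{12}S(u(x+\omega),u(x))|\;u'(x)\,u'(x+\omega)}>0 .
\label{curv}
\end{equation}
Borel's lemma provides smooth functions $\varphi_0$ and $\alpha$ with these Taylor series and the periodicity required in Sec.~\ref{secW}.

In the canonical variables defined by $p=\partial_\theta\varphi_0$ and $x=\partial_I\varphi_0$, the difference $f-f_0$ is flat. The derivatives of $f_0^{\,l}$ grow only as powers of $l$. Equation (\ref{comp}) therefore shows that $f^j-f_0^j$ is flat, uniformly for $j\le n$. Consequently the images of the curves $I={\rm const}$ remain graphs, all the $\varphi_j$ exist, and $\kappa_j-\kappa_0$ is flat. In the variable $x$, the map $\kappa_l\circ\cdots\circ\kappa_{j-1}$ is a translation by $-(j-l)\alpha'(I)$ plus a flat term, so its derivatives are bounded by powers of $n$. The bracket in Eq.~(\ref{R}) is flat, and summation shows that \emph{every $R_j$ is flat}.

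Next we solve $M^{(0)}a=\lambda a$ in powers of $\hbar$ and $I$, with $a=\sum\hbar^ka_k$ and $\lambda=1+\sum_{k\ge1}\hbar^k\lambda_k(I)$. The order zero equation is satisfied by $a_0$, because $a_0^2\,d\theta=dx$ is invariant under $f_0$. At order $k$ we put $a_k=a_0y_k$ and obtain
\[
y_k(x-\alpha'(I),I)-y_k(x,I)=\lambda_k(I)+\text{known terms}.
\]
Each power of $I$ again gives an equation of type (\ref{coh}). Borel's lemma yields smooth $a(\theta,I,\hbar)$ and $\lambda(I,\hbar)$.

Equation (\ref{unit}) also holds for Bloch functions, with the norm taken over one period. Comparing the norms of the two sides of Eq.~(\ref{step}) gives $|\lambda|=1+O(\hbar^\ell)+O(|I|^K)$ for every $K$. The Taylor series of $\ln|\lambda|$ is therefore divisible by $\hbar^\ell$, and we may choose
\begin{equation}
\lambda=\exp(i\hbar\mu+\hbar^\ell\xi),
\label{lambda}
\end{equation}
with $\mu(I,\hbar)$ and $\xi(I,\hbar)$ smooth and real. In particular, $|\lambda|^j$ is bounded above and below for $j\le n$.

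The factor $\lambda^j$ contains all the secular growth of the amplitudes. To see this, set
\[
A_j=\lambda^j(a+e_j),\qquad e_j=\sum_{k<K}\hbar^ke_{jk},\qquad e_0=0,
\]
and require, through order $\hbar^{K-1}$,
\[
e_{j+1}=\lambda^{-1}M^{(j)}e_j+\big(\lambda^{-1}M^{(j)}a-a\big).
\]
The last term has flat coefficients, since $R_j$ is flat. If the coefficients of $e_j$ of order less than $k$ are flat, the equation at order $k$ reads $e_{j+1,k}=M_0^{(j)}e_{jk}+\text{flat}$. A product of consecutive operators $M_0^{(j)}$ has the form (\ref{LM}) with a composed $\kappa$, so it enlarges each $C^N$ norm by at most a power of $n$. By induction on $k$, all the $e_{jk}$ are flat. The remainder in Eq.~(\ref{step}) is then $O(\hbar^K)$ at every step, and $T^jG_0-G_j$ is negligible for any bounded periodic $w$ supported in $|I|\le C\delta$.

It remains to choose $w$. Let $q$ be smooth and even, with $0\le q\le1$, equal to one on $[-1,1]$ and zero outside $[-2,2]$. For $r$ a fixed multiple of $\delta$, let $\Pi_r=q(-i\hbar\partial_\theta/r)$. In $G_0$, change the variable of integration to $p=\Phi_0/(\theta-\theta')$. This is permitted because $\partial p/\partial I$ is an average of $a_0^2$. Then $G_0$ is a pseudodifferential operator. Its symbol, as a function of $\theta'$ and $p$, is $w/a_0$ plus terms $\hbar^kD_kw$, where $D_k$ is a differential operator of order at most $2k$ with bounded coefficients.

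We equate this symbol to $q(p/r)$ and solve recursively, starting from $a_0\,q(\partial_\theta\varphi_0/r)$. Each order gains at least a factor $\hbar/\delta^2\le\hbar^{1/2}$. The resulting $w$ is supported in $|I|\le Cr$, is bounded with all derivatives in $\theta'$ and $I/\delta$, and equals $a_0+O(\hbar)$ for $|I|\le cr$. With this choice,
\begin{equation}
T^j\Pi_r=G_j+\text{negligible},\qquad 0\le j\le n .
\label{near}
\end{equation}

\section{Waves away from the torus}
\label{secF}

We now show that $T^n(1-\Pi_\delta)$ makes a negligible contribution to $\tau_{nm}$.

The waves in $G_j$ have momenta $|\partial_\theta\varphi_j|\le C_1r/2$, with $C_1$ independent of $r$. By Eqs.~(\ref{Bloch}) and (\ref{near}), $(1-\Pi_{C_1r})T^j\Pi_r$ is negligible. The transposed kernel $T(\theta',\theta)$ satisfies all our assumptions, with the torus $p=0$ and rotation angle $-\omega$. We apply the same estimate to it, enlarging $C_1$ if necessary, and transpose back. With $r=\delta/C_1$ this gives
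\begin{equation}
\Pi_rT^j(1-\Pi_\delta)=\text{negligible},\qquad0\le j\le n .
\label{barrier}
\end{equation}
Thus a wave that starts away from the torus does not approach it.

Split $1-\Pi_r=\Pi_++\Pi_-$ according to the sign of the momentum. We claim that
\begin{equation}
\Pi_\mp T\Pi_\pm=\text{negligible},\qquad T\Pi_\pm=T_\pm+\text{negligible},
\label{sides}
\end{equation}
where the kernel of $T_\pm$ vanishes unless
\begin{equation}
\pm\big[X(\theta)-X(\theta')-\omega\big]\ge c\delta .
\label{drift}
\end{equation}
Both claims rest on the twist condition. It implies that $\partial_1S(y,y')$ and $-\partial_2S(y,y')$ have the sign of $v=y-g(y')$, and moduli between $c|v|$ and $C|v|$. The same is true of $X(y)-X(y')-\omega$.

The kernel of $\Pi_-T\Pi_+$ is an integral over $y$, $y'$, $p\le-r$, and $p'\ge r$, with phase $(\theta-y)p+S(y,y')+(y'-\theta')p'$. If $v\ge0$, then $|\partial_1S-p|\ge cv+|p|$ and $p'\le|\partial_2S+p'|+Cv$. If $v\le0$, the roles of $p$ and $p'$ are exchanged. In both cases the gradient of the phase has modulus
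\[
\Gamma\ge c\,\big(|p|+|p'|+|v|+|\theta-y|+|y'-\theta'|\big).
\]
The kernel of $T\Pi_+$ is an integral over $y$ and $p\ge r$, with phase $S(\theta,y)+(y-\theta')p$. Suppose that $\theta-g(\theta')$ is less than a small positive multiple of $r$. Then $-\partial_2S(\theta,\theta')\le r/2$, and so
\[
\Gamma\ge c\,\big(p+|\theta-g(\theta')|+|y-\theta'|\big).
\]

In both integrals $\Gamma\ge c\delta$, the higher derivatives of the phase are bounded, and a derivative of the amplitude costs at most $C/\delta$. Each integration by parts gains $C\hbar/(\delta\Gamma)\le C\hbar^{1/2}$. The kernels are therefore $O(\hbar^K(1+|\theta-g(\theta')|)^{-2})$ for every $K$, the second one in the stated region. By Schur's test such kernels have negligible norm. We define $T_+$ by deleting that region from the kernel of $T\Pi_+$, and $T_-$ similarly. This proves Eq.~(\ref{sides}).

Now use the identity
\[
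T^n-[T(1-\Pi_r)]^n=\sum_{j=0}^{n-1}[T(1-\Pi_r)]^{n-1-j}\,T\,\Pi_rT^j .
\]
By Eq.~(\ref{barrier}), the right side is negligible when multiplied on the right by $1-\Pi_\delta$. Next, group the terms of $[T(\Pi_++\Pi_-)]^n$ by the step at which the sign first changes:
\[
[T(1-\Pi_r)]^n=\sum_\pm\Big\{(T\Pi_\pm)^n+\sum_{j=1}^{n-1}[T(1-\Pi_r)]^{n-1-j}\,T\Pi_\mp(T\Pi_\pm)^j\Big\}.
\]
All the cutoffs have norm at most one, so Eq.~(\ref{sides}) gives
\begin{equation}
T^n(1-\Pi_\delta)=(T_+^n+T_-^n)(1-\Pi_\delta)+\text{negligible}.
\label{far}
\end{equation}

Apart from negligible tails, the states $(1-\Pi_\delta)\hat\chi|\theta\rangle$ and $\hat\chi|\theta+2\pi m\rangle$ lie within unit distance of $\theta$ and $\theta+2\pi m$. To connect them, $X$ must advance by $n\Delta+O(1)=n\omega+O(n\delta^2)$. By Eq.~(\ref{drift}), the advance under $T_\pm^n$ differs from $n\omega$ by at least $cn\delta$. For $n\ge n_0$ these conditions are incompatible, which proves the assertion.

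Finally, $\hat\chi$ acts as the identity, up to a negligible error, on the waves making up $G_n$. Taking $r=\delta$ in Eq.~(\ref{near}), we conclude that
\begin{equation}
\tau_{nm}=\int_0^{2\pi}d\theta\,G_n(\theta+2\pi m,\theta)+\text{negligible}.
\label{reduce}
\end{equation}

\section{The Berry-Tabor formula for a KAM torus}
\label{secBT}

In Eq.~(\ref{reduce}) we have $\Phi_n=n[\Delta I-\alpha(I)]+R_n$. By Eq.~(\ref{curv}), this is strictly concave for $|I|\le C\delta$, and its maximum lies at $I=O(\delta^2)$.

This maximum gives the \emph{only} $n$ step orbit from $\theta$ to $\theta+2\pi m$. Indeed, $p$ keeps its sign along an orbit. If $|p|>\delta$ throughout, an inequality of the form (\ref{drift}) holds at every step, and the orbit misses its endpoint. Otherwise, since $I$ is conserved up to flat terms, the orbit starts with $|I|\le C\delta$ and is a stationary point of $\Phi_n$. The argument also applies to nearby endpoints. A path of least action exists because $S$ grows quadratically in $\theta-\theta'$, and it must be this orbit. Hence $S_n$ is the least action, and it is smooth near these endpoints.

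To carry out the $I$ integral, we include the phase of $\lambda^n$ in the exponent. For $0\le y,z\le1$, let
\[
\Psi_{yz}(I)=\Delta I-\alpha(I)+y\hbar^2\mu(I,\hbar)+zR_n(\theta,I)/n .
\]
Denote its maximum by $F_{yz}$, attained at $I_{yz}=O(\delta^2)$. The integrand of $G_n$ has phase $n\Psi_{11}/\hbar$ and amplitude $e^{n\hbar^\ell\xi}(a+e_n)w$. As functions of $I/\delta$, the amplitude and $[\Psi_{11}-\Psi_{11}(0)]/\delta^2$ are bounded with all derivatives, and the latter is uniformly concave. Stationary phase thus applies uniformly, with large parameter $n\delta^2/\hbar\ge1/\hbar$. Its relative error is $O(\hbar)$.

The classical and quantum parts of the stationary value separate. We have
\[
\partial_y\partial_zF_{yz}=-\frac{\hbar^2\,\partial_I\mu\;\partial_IR_n}{n\Psi_{yz}''},\qquad nF_{01}=S_n ,
\]
and therefore $nF_{11}=S_n+n(F_{10}-F_{00})+O(\hbar^2)$. Also, $I_{11}-I_{01}=O(\hbar^2)$ and $I_{01}-I_{00}$ is flat. With relative error $O(\hbar)$, we may thus evaluate $e^{n\hbar^\ell\xi}$ at $I_{00}$ and the rest of the prefactor at $I_{01}$, where Eq.~(\ref{VV}) applies. The quantum factors combine into $e^{in\hbar b}$, with
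\begin{equation}
b(\Delta,\hbar)=\int_0^1dy\,\mu(I_{y0},\hbar)-i\hbar^{\ell-1}\xi(I_{00},\hbar).
\label{b}
\end{equation}
This function is smooth near $(\omega,0)$ and has no separate dependence on $n$ or $\theta$.

Let $B(\Delta)=F_{00}$ be the Legendre transform of $\alpha$. Since $R_n$ is flat, $S_n=nB(\Delta)$ and $|\partial_{12}S_n|^{1/2}=a_0^2\,(B''/n)^{1/2}$ up to flat terms. Moreover, $\int_0^{2\pi}a_0^2\,d\theta=2\pi$. The quantity
\[
\beta(\Delta)=n^{-1}\min_\theta S_n(\theta+2\pi m,\theta)
\]
is Mather's minimal average action \cite{MF}, and $n(\beta-B)$ is $O(n^{-K})$ for every $K$. We have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $T$ be as in Sec.~\ref{secT}, and let $f$ have a KAM torus with rotation angle $\omega$, near whose momenta $\chi=1$. Fix $0<s\le1$. There is an $n_0$ such that Eq.~(\ref{main}) holds uniformly for}
\[
n_0\le n\le\hbar^{-\ell},\qquad|2\pi m/n-\omega|\le n^{-s}.
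\]
\emph{In this range $S_n(\theta+2\pi m,\theta)=n\beta(\Delta)+P(\theta)$, where $0\le P\le C_Kn^{-K}$ for every $K$. If also $n\ge\hbar^{-t}$ for a fixed $t>0$, then}
\begin{equation}
\tau_{nm}=\left(\frac{2\pi B''(\Delta)}{i\hbar n}\right)^{1/2}
\exp\left[\frac{in}{\hbar}\beta(\Delta)+in\hbar\,b(\Delta,\hbar)\right]\big[1+O(\hbar)\big].
\label{BT}
\end{equation}
\emph{The constants are uniform over families of operators and tori that satisfy the assumptions with common bounds.}

\medskip
The last statement holds because each step, including Borel's lemma, takes bounded families to bounded families.

The function $P$ is essentially the Peierls barrier of the resonance \cite{MF}. It takes the place of $\epsilon\hat W$, but its smallness comes from the length of the orbit. At fixed $n$, if $P$ has nondegenerate extrema, stationary phase in $\theta$ turns Eq.~(\ref{main}) into a sum of Gutzwiller terms as $\hbar\to0$. Integrals of this kind, at fixed $n$, are known for convex billiards \cite{MM,Popov94}. As $n$ grows, $P$ falls below $\hbar$ and the broken torus contributes as if it were intact.

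For unitary $T$ we may take $\xi=0$, so that $b$ is real. Equation (\ref{BT}) then adds to the level staircase the term
\[
\left(\frac{2B''}{\pi\hbar n^3}\right)^{1/2}\sin\left(\frac{n\beta}{\hbar}+n\hbar b-\frac\pi4\right).
\]
This has the Berry-Tabor form. The curvature of the energy contour is replaced by the torus average (\ref{curv}), through $B''(\omega)=1/\alpha''(0)$.

\section{Perturbed Berry-Tabor formula}

Now let $S=S^0(\theta-\theta')+\epsilon W(\theta,\theta')$, with $\epsilon\ge0$ small and $W$ bounded with all derivatives. The assumptions of Sec.~\ref{secT} are to hold uniformly in $\epsilon$. We take $\Delta$ in a compact interval $\Omega$, with $\chi=1$ near the momenta $S^{0\prime}(\Omega)$.

We first treat all resonances, including repetitions of the strongest ones. Choose $\varphi_0=I\theta$, $A_0=1$, and $w=\chi(I)$, so that $G_0=\hat\chi$. Let $\alpha$ be the Legendre transform of $S^0$. The following estimates include all derivatives with respect to $\theta$ and $nI$.

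In the variables $(\theta,np)$, the derivatives of $f_0^{\,l}$ are bounded for $l\le n$, and $f_0^{-1}f$ differs from the identity by $O(n\epsilon)$. By Eq.~(\ref{comp}), $f_0^{-j}f^j$ differs from the identity by $O(n^2\epsilon)$. If $n^2\epsilon$ is below a small constant, all the $\varphi_j$ exist and the composed $\kappa$'s have bounded derivatives. Furthermore, $\theta-\kappa_j=\alpha'(I)+O(n\epsilon)$. The bracket in Eq.~(\ref{R}) is then $\epsilon W(\theta,\kappa_j)+O(n^2\epsilon^2)$, whence $R_j=O(n\epsilon)$.

We solve $A_{j+1}=M^{(j)}A_j$ in powers of $\hbar$. Each order involves one more sum over steps, so the coefficient of $\hbar^k$ is $O(n^k)$. Truncation at order $K$ leaves a total error $O((n\hbar)^K)$ in the waves. This is negligible if $n\le\hbar^{t-1}$ for a fixed $t>0$, and then $T^n\hat\chi-G_n$ is negligible in norm. That difference is unchanged by a wider momentum cutoff on its right, so its contribution to $\tau_{nm}$ is negligible too. The factor $\hat\chi$ on the left keeps the amplitude bounded and changes it negligibly near $I=S^{0\prime}(\Delta)$.

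Put $J=n[I-S^{0\prime}(\Delta)]$. Then $\partial_J^2(n\Phi_n)=-\alpha''+O(n^2\epsilon)\le-c$ on the whole line, and the higher derivatives are bounded. There is exactly one stationary point, at $J=O(n^2\epsilon)$, and hence exactly one orbit. Stationary phase applies with large parameter $1/(n\hbar)$, and Eq.~(\ref{VV}) gives the prefactor.

We can also expand the result in $\epsilon$. Moving the stationary point to $J=0$ changes $\Phi_n$ by $O(n^3\epsilon^2)$. So does evaluating $W$ on the unperturbed orbit in Eq.~(\ref{R}). Therefore
\[
S_n=nS^0(\Delta)+\epsilon\hat W(\theta)+O(n^3\epsilon^2),\qquad
\hat W(\theta)=\sum_{j=1}^nW\big(\theta+j\Delta,\theta+(j-1)\Delta\big),
\]
while $n|\partial_{12}S_n|=S^{0\prime\prime}(\Delta)+O(n^2\epsilon)$.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $t>0$. If $n^2\epsilon\le c$ and $1\le n\le\hbar^{t-1}$, Eq.~(\ref{main}) holds for every $\Delta\in\Omega$, with $b=0$ and error $O(\sqrt{n\hbar})$. In particular,}
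\begin{equation}
\tau_{nm}=\left(\frac{2\pi S^{0\prime\prime}(\Delta)}{i\hbar n}\right)^{1/2}e^{inS^0(\Delta)/\hbar}
\left[\frac1{2\pi}\int_0^{2\pi}d\theta\,e^{i\epsilon\hat W/\hbar}
+O\Big(n\hbar+n^2\epsilon+\frac{n^3\epsilon^2}{\hbar}\Big)\right].
\label{first}
\end{equation}

\medskip
Equation (\ref{first}) is the formula of Refs.~\cite{OdA,ZNP}, now with an error bound. That bound is small only if $\epsilon$ tends to zero with $\hbar$.

To keep $\epsilon$ fixed and let $n$ grow, suppose that $S^0$ and $W$ are real analytic. We use the KAM theorem in the following form \cite{LM}. Given $\gamma>0$ and a compact interval $\Omega'$, for all sufficiently small $\epsilon$ there is an invariant torus for each $\omega\in\Omega'$ satisfying Eq.~(\ref{dio}) with $\sigma=2$. As $\epsilon\to0$, $u(x)-x$ tends to zero with all derivatives, uniformly in $\omega$. Take $\Omega'$ slightly larger than $\Omega$. Theorem 1 applies to all these tori, with $s=1/2$ and a common $n_0$.

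The $\omega\in\Omega'$ that violate Eq.~(\ref{dio}) have measure at most $C\gamma\sum k^{-2}$. Choose $n_0$ so large that, for $n\ge n_0$, the intervals of length $2\pi/n$ centered on the points $\Delta\in\Omega$ lie in $\Omega'$ and $\pi/n\le n^{-1/2}$. Theorem 1 covers a given $\Delta$ unless its whole interval violates Eq.~(\ref{dio}). The intervals do not overlap, so there are at most $C\gamma n$ such exceptions. For $n<n_0$, Theorem 2 covers every $\Delta$ once $n_0^2\epsilon\le c$.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $S^0$ and $W$ be real analytic. For every $\gamma>0$ there are $\epsilon_0,\hbar_0>0$ with the following property. Uniformly for $\epsilon\le\epsilon_0$, $\hbar\le\hbar_0$, and $1\le n\le\hbar^{-\ell}$, Eq.~(\ref{main}) holds for all $m$ with $2\pi m/n\in\Omega$, apart from at most $C\gamma n$ values. The constant $C$ is independent of $\gamma$. The function $b$ is that of a neighboring torus, or zero if $n<n_0$. For $n\ge\hbar^{-t}$ with fixed $t>0$, the formula reduces to Eq.~(\ref{BT}).}

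\medskip
There is a direct consequence for the form factor. By Eq.~(\ref{curv}), $B''(\omega)\to S^{0\prime\prime}(\omega)$ as $\epsilon\to0$. Apply Parseval's identity to Eq.~(\ref{tau}), drop the exceptional terms, and use Eq.~(\ref{BT}) for the others. For sufficiently small $\epsilon$ and $\hbar$, and for \emph{each} $n$ between $\hbar^{-t}$ and $\hbar^{-\ell}$, we get
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}d\zeta\,|\tau_n(\zeta)|^2\ge(1-C\gamma)N,\qquad
N=\frac1\hbar\int_\Omega S^{0\prime\prime}(\Delta)\,d\Delta .
\end{equation}
To leading order, $N$ is the number of unperturbed states with rotation angle in $\Omega$. The flux averaged form factor is thus bounded below by nearly the Poisson value for these states, with no diagonal approximation and no average over time.

\section{Conclusion}

A Berry-Tabor term requires only a KAM torus with nearly the right winding number. The torus supplies waves that can be followed for any power of $1/\hbar$ steps when $T$ is unitary, and it prevents all other waves from acquiring that winding number. The resulting formula passes uniformly from isolated orbits to the torus form and remains accurate beyond the Heisenberg time.

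Two limits should be stated. At fixed $\epsilon$ and large $n$, we have no formula for winding numbers well inside the gaps between KAM tori, where islands and chaotic layers contribute. Also, the theorems concern operators of the form (\ref{T}). This is the exact evolution operator of a kicked rotor, but for an autonomous system we have not estimated the error made in replacing the exact surface of section kernel by $T$.

\appendix

\section{The kicked rotor}

Let $S=\frac12(\theta-\theta')^2+V(\theta')$, with $V$ smooth and periodic. Then $T=e^{i\hbar\partial_\theta^2/2}e^{iV/\hbar}$ is unitary, and a torus satisfies
\begin{equation}
u(x+\omega)-2u(x)+u(x-\omega)=V'(u(x)).
\label{EL}
\end{equation}
We calculate $b(\omega,0)=\mu(0,0)$ for a kick of any strength at which the torus exists.

At $I=0$, the first order amplitude equation is $(M_0-1)a_1+M_1a_0=i\mu a_0$. The operator $M_0$ is unitary and fixes $a_0$. Taking the scalar product with $a_0$ gives
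\[
2\pi i\mu=\int_0^{2\pi}a_0\,M_1a_0\,d\theta .
\]
The kick changes only the phase. During the free flight, $0\le t\le1$, the rays are
\[
\theta_t(x)=(1-t)\,u(x)+t\,u(x+\omega),
\]
and there is no caustic because $\theta_t'>0$. The amplitude obeys $\partial_ta+\varphi'a'+\frac12\varphi''a=\frac12i\hbar a''$, with leading solution $a^{(t)}=(\theta_t')^{-1/2}$. The transport on the left preserves scalar products, so Duhamel's formula gives
\[
2\pi i\mu=\frac i2\int_0^1dt\int_0^{2\pi}d\theta\;a^{(t)}\,\partial_\theta^2a^{(t)} .
\]
Integrating by parts and changing to the variable $x$, we find
\begin{equation}
b(\omega,0)=-\frac1{16\pi}\int_0^1dt\int_0^{2\pi}dx\,\frac{\theta_t''(x)^2}{\theta_t'(x)^4}.
\label{bkick}
\end{equation}

This is strictly negative unless $u''\equiv0$, which by Eq.~(\ref{EL}) requires $V$ to be constant. The uniform approximations of Refs.~\cite{UGT,Sieber} reduce to a Berry-Tabor term with the classical action when the splitting of the actions is small compared with $\hbar$. By Eqs.~(\ref{BT}) and (\ref{bkick}), that term is correct for $\hbar^{-t_0}\le n\ll1/\hbar$, with any fixed $t_0>0$, in the range of winding numbers of Theorem 1. For every nonconstant kick it has a phase error of order one at the Heisenberg time.

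For the standard map, $V=\epsilon\cos\theta$, Eq.~(\ref{EL}) gives $u=x+\epsilon\sin x/[4\sin^2(\omega/2)]+O(\epsilon^2)$ at fixed Diophantine $\omega$. Averaging $S$ over the torus and using Eq.~(\ref{bkick}), we obtain
\begin{equation}
B(\omega)=\frac{\omega^2}2-\frac{\epsilon^2}{16\sin^2(\omega/2)}+O(\epsilon^3),\qquad
b(\omega,0)=-\frac{\epsilon^2\,(2+\cos\omega)}{768\sin^4(\omega/2)}+O(\epsilon^3).
\end{equation}
Here $\hat W$ vanishes unless $n$ divides $m$, so the first order formula predicts no effect of the perturbation on the other resonances. Equation (\ref{BT}) shows a phase shift of order $n\epsilon^2/\hbar$.

The same example shows that the condition on $n^2\epsilon$ in Theorem 2 has the right order. At the stable fixed point $\theta=p=0$, we have $\partial\theta_n/\partial p_0=\sin n\vartheta/\sin\vartheta$, where $2\sin(\vartheta/2)=\sqrt\epsilon$. At $n\vartheta=\pi$ the Van Vleck prefactor of this orbit diverges. Just beyond that point the derivative is negative, while $\theta_n\to\pm\infty$ as $p_0\to\pm\infty$. At least three orbits then join $\theta=0$ to itself, and the description by a single orbit ends.

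\end{document}
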